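# Two-sided bounds on the breathing frequency of trapped two-dimensional Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum rules have so far bounded the breathing frequency of a harmonically trapped two-dimensional (2D) Fermi gas only from above. We show that they also bound it from below when the frequency is read from the turning times of the cloud. The bounds have closed form and are optimal for the three sum rules used. They are exact in linear response at any particle number and temperature. The frequency of the first half cycle exceeds twice the trapping frequency whenever the contact falls off with the scattering length $a$ more slowly than $a^{-3/2}$. At weak coupling the two bounds meet, which fixes the anomalous shift without assuming hydrodynamics. With the Monte Carlo equation of state, the shift at $\ln(k_Fa)=2$ is at least about $1.7\%$. At strong coupling, an explicit assumption on the bulk viscosity narrows the bounds to second order in the variation of the adiabatic index.

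---

The breathing mode of a trapped gas measures how far its interactions are from scale invariance. For a scale-invariant interaction, an $SO(2,1)$ symmetry locks the mode at twice the trapping frequency $\omega_0$ [1]. In two dimensions the renormalized contact interaction introduces a scattering length $a$, and the frequency shifts [2,3]. Shifts of a few percent have been observed in Fermi gases [4].

Gao and Yu [5] derived two zero-temperature upper bounds, $\omega_{1,-1}$ and $\omega_{3,1}$, from sum rules, and estimated the frequency with a hydrodynamic ansatz. Other work related the shift to the bulk viscosity [6] and included finite temperature [7,8] and effective range [9,10]. These treatments assume hydrodynamics or a single spectral line. Exact results concern few particles or single hyperangular channels [10,11]. To our knowledge no lower bound is known for the many-body system. Sum rules normally constrain the lowest spectral line, however weak it is. Here that line says little about the observed motion, because the center of mass always contributes a line at exactly $2\omega_0$.

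In this paper we bound the motion itself. After a small sudden change of the trap, let the cloud first turn around at time $t_1$, and put $\Omega_1=\pi/t_1$. We prove

$$
\frac{\omega_{1,-1}}{8}\left[5\,\omega_{1,-1}+\sqrt{25\,\omega_{1,-1}^2-16\,\omega_{3,1}^2}\right]\le\Omega_1^2\le\omega_{3,1}^2, \tag{1}
$$

where the lower bound requires $\omega_{3,1}<\tfrac54\omega_{1,-1}$. Similar bounds hold for the later turning times. We express both sum-rule frequencies exactly through the contact, and find that the anomalous term in $\omega_{3,1}^2$ is half that of Ref. [5]. Bounding correlation functions and their first zeros by moments is an old idea [12,13]. The turning-time inequalities and their consequences for the anomaly appear to be new.

*Basic formalism.—* We set $\hbar=m=k_B=1$ and consider $N$ fermions of two species with

$$
\hat H=\hat H_0(a)+x\hat O,\qquad \hat O=\sum_i\hat{\mathbf r}_i^2,\qquad x=\omega_0^2/2 .
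$$

The interaction has zero range. The zero-energy pair wave function is $\ln(r/a)$, and the dimer binding energy is $E_b=4e^{-2\gamma}/a^2$, with $\gamma$ Euler's constant. We use two known properties of this model. First, as a quadratic form on a fixed domain, the Hamiltonian is linear in $\ln a$ [14]:

$$
\hat H_0(ae^\tau)=\hat H_0(a)+\tau\hat K . \tag{2}
$$

Here $\hat K=2\pi\hat C$, with $\hat C$ the contact operator as normalized in Ref. [5]. Second, the cloud size obeys [3,5]

$$
d^2\hat O/dt^2=4\hat H-4\omega_0^2\hat O+2\hat K . \tag{3}
$$

The gas is in a Gibbs state with probabilities $p_i$, or in a nondegenerate ground state. With $\omega_{fi}=E_f-E_i$, the Kubo product is

$$
(X,Y)=\sum_{i,f}\frac{p_i-p_f}{\omega_{fi}}X_{fi}^*Y_{fi},
$$

where the fraction means $p_i/T$ if $\omega_{fi}=0$. A tilde denotes the part of an operator orthogonal to $1$ and $\hat H$. At $T=0$ this amounts to omitting the term $i=f$.

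Prepare the gas in equilibrium at trap strength $x+\epsilon$, and switch to $x$ at $t=0$. To first order in $\epsilon$,

$$
\langle\hat O(t)\rangle-\langle\hat O(0)\rangle=\epsilon M_0[1-R(t)],\qquad R(t)=\int\cos\omega t\;dw(\omega). \tag{4}
$$

Here $M_0=(\tilde O,\tilde O)$. The probability measure $w$ places the $(i,f)$ term of $(\tilde O,\tilde O)/M_0$ at $\omega=|\omega_{fi}|$. The expansion velocity is proportional to

$$
J(t)=-\dot R(t)=\int\omega\sin\omega t\;dw(\omega).
$$

A turning time $t_j$ of the $j$th half cycle is a zero of $J$, and defines the frequency $\Omega_j=j\pi/t_j$. For a damped oscillator released from rest, $J\propto e^{-t/t_d}\sin\omega_Bt$. Then every $\Omega_j$ equals the oscillation frequency $\omega_B$, whatever the decay time $t_d$. We make no such assumption on the form of $J$.

*Sum rules.—* Define $M_\ell=M_0\int\omega^\ell dw$ and

$$
A=\frac{M_2}{M_0},\qquad B=\frac{M_4}{M_2},\qquad v=\frac BA-1\ge0 .
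$$

At $T=0$ these are $A=\omega_{1,-1}^2$ and $B=\omega_{3,1}^2$, and we keep that notation at $T>0$. The number $v$ is the relative variance of $\omega^2$.

Let $E(x,\tau)$ be the energy at fixed $N$ and entropy. The Hamiltonian is linear in $x$ and $\tau$, so second-order perturbation theory gives the Hessian of the free energy as minus the Kubo products of the fluctuations. Passing to fixed entropy removes the component along $\hat H$. Hence

$$
E_{xx}=-(\tilde O,\tilde O),\qquad E_{x\tau}=-(\tilde O,\tilde K),\qquad E_{\tau\tau}=-(\tilde K,\tilde K).
$$

In particular, $R=0$ in Eq. (4) marks the size that the cloud would reach after an isentropic change of the trap.

Take matrix elements of Eq. (3) and project out $1$ and $\hat H$. This gives

$$
\omega_{fi}^2\tilde O_{fi}=(4\omega_0^2\tilde O-2\tilde K)_{fi}. \tag{5}
$$

Therefore

$$
M_2=-4\omega_0^2E_{xx}+2E_{x\tau},\qquad M_4=-16\omega_0^4E_{xx}+16\omega_0^2E_{x\tau}-4E_{\tau\tau}.
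$$

Let a prime denote $\partial/\partial\ln a$ at fixed $\omega_0$, $N$ and entropy. Put $K=\langle\hat K\rangle=E'$, and let $V=xE_x$ be the trap energy. Both $E/\omega_0$ and $V/\omega_0$ depend on $a$ and $\omega_0$ only through $a^2\omega_0$. It follows that

$$
V=\frac E2+\frac K4,\qquad E_{x\tau}=\frac{2V'}{\omega_0^2},\qquad E_{xx}=\frac{V'-2V}{\omega_0^4}.
$$

With $V'=K/2+K'/4$ we obtain $M_0=(2V-V')/\omega_0^4$, $M_2=8V/\omega_0^2$ and $M_4=32V+8K$. Thus

$$
A=\frac{4\omega_0^2}{1-(2K+K')/8V},\qquad B=4\omega_0^2\left(1+\frac K{4V}\right). \tag{6}
$$

At $T=0$ the first formula is that of Gao and Yu, and it needs no local density approximation (LDA). Their second formula was computed for a square well and has $K/2V$ in place of $K/4V$. A potential of range $r_0$ adds shape-dependent weight at frequencies of order $r_0^{-2}$, which is absent here. The zero-range value is the trapped counterpart of the bulk-viscosity sum rule of Ref. [6].

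*Turning times.—* We first show that $\sin\pi s\ge\pi s(1-s)$ for every real $s$. Both sides are symmetric about $s=1/2$. For $s\le0$ we have $\sin\pi s\ge\pi s\ge\pi s(1-s)$. For $0\le s\le1/2$ we have $\sin\pi s\ge\pi s(1-\pi^2s^2/6)\ge\pi s(1-s)$.

Now take an integer $j\ge0$ and a real $z\ge0$, and put $s=z-j$ and $u=s(1-s)$. Since $(z+j)(z+j+1)=2(2j+1)z-u$,

$$
(-1)^jz\sin\pi z+\frac{\pi(z^2-j^2)[z^2-(j+1)^2]}{2(2j+1)}
=z(\sin\pi s-\pi u)+\frac{\pi u^2}{2(2j+1)}\ge0 . \tag{7}
$$

Set $z=\omega t/\pi$ and average over $w$. With $\sigma_j=j^2+(j+1)^2$, the result for all $t>0$ is

$$
(-1)^jJ(t)\ge-\frac{\pi^2Q_j(t)}{2(2j+1)\,t},\qquad
Q_j(t)=AB\frac{t^4}{\pi^4}-\sigma_jA\frac{t^2}{\pi^2}+j^2(j+1)^2 . \tag{8}
$$

The direction of motion is therefore known wherever some $Q_j$ is negative.

Define $d_j=(2j+1)^2-4j^2(j+1)^2v$. If $d_j>0$, then $Q_j<0$ on the interval $(\alpha_j,\beta_j)$, where

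$$
\alpha_j^2=\frac{\pi^2(\sigma_j-\sqrt{d_j})}{2B},\qquad \beta_j^2=\frac{\pi^2(\sigma_j+\sqrt{d_j})}{2B}.
$$

We always have $d_0=1$ and $\alpha_0=0$. For $j\ge1$ the condition $d_j>0$ reads $\sqrt v<1/(2j)+1/(2j+2)$, so it implies the same condition for all smaller indices.

Because $\sqrt{d_j}\le2j+1$, the $j$th interval lies between $j\pi/\sqrt B$ and $(j+1)\pi/\sqrt B$. The intervals are thus disjoint and ordered, and $J$ alternates in sign on them. Consequently, if $d_j>0$, the cloud reverses at least once in each window $[\beta_{i-1},\alpha_i]$ with $1\le i\le j$. It stops nowhere else in $(0,\beta_j)$. Every turning time in the $j$th window satisfies

$$
\boxed{\;\frac{\sigma_j+\sqrt{d_j}}{2(j+1)^2}\,A\;\le\;\Omega_j^2\;\le\;\frac{2j^2}{\sigma_{j-1}+\sqrt{d_{j-1}}}\,B\;} \tag{9}
$$

The case $j=1$ is Eq. (1). For small $v$ it reads $A[1-v/3+O(v^2)]\le\Omega_1^2\le A(1+v)$.

Using $\sqrt{1-q}\ge1-q$ in Eq. (9) gives the simpler form

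$$
A(1-jv)\le\Omega_j^2\le\frac{B}{1-(j-1)v}\qquad\text{for }(j+1)^2v\le1 . \tag{10}
$$

The motion is thus controlled for about $v^{-1/2}$ half cycles. At fixed $j$ the uncertainty in the frequency is of order $v$, although the line width may be as large as $\sqrt v$.

These bounds are optimal for given $A$ and $B$. Let $t>0$ be a root of $Q_j$, and put $\omega_-=j\pi/t$ and $\omega_+=(j+1)\pi/t$. The equation $Q_j(t)=0$ is equivalent to

$$
(A-\omega_-^2)(\omega_+^2-A)=vA^2 .
$$

So there is a positive spectrum with just the two lines $\omega_\pm$ and the prescribed moments, and it has $J(t)=0$. No interval $(\alpha_j,\beta_j)$ can be enlarged.

In Eq. (1) the extremal zero is also the first zero. For the upper bound the two lines are $0$ and $\sqrt B$, and this is evident. For the lower bound they are $\Omega$ and $2\Omega$, with weights $1-q$ and $q$. From $A=(1+3q)\Omega^2$ and $\Omega^2\ge5A/8$ we get $q\le1/5$. Hence $J=\Omega\sin\Omega t\,(1-q+4q\cos\Omega t)$ is positive for $0<t<\pi/\Omega$.

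Equation (8) also decides the sign of the anomaly. Evaluating $Q_j$ at the scale-invariant turning time with Eq. (6), we find

$$
Q_j\!\left(\frac{j\pi}{2\omega_0}\right)=-\frac{j^2A}{32\omega_0^2V}\left[2(2j+1)K+(j+1)^2K'\right].
$$

If this is negative, then $d_j>0$ and $\alpha_j<j\pi/2\omega_0$. For $K>0$ we conclude that

$$
-\frac{\partial\ln\langle\hat C\rangle}{\partial\ln a}<\frac{2(2j+1)}{(j+1)^2}
\quad\Longrightarrow\quad\Omega_j>2\omega_0 . \tag{11}
$$

For the first half cycle the threshold is $3/2$. The criterion holds at any $N$, temperature and collision rate. The left side tends to $0$ at weak coupling and to $2$ for a gas of tightly bound dimers.

The quarter period provides a second measure of the frequency. Let $t_c$ be the first zero of $R$, and put $\Omega_c=\pi/2t_c$. Its bounds follow from standard inequalities [12,15].

The Cauchy–Schwarz inequality gives $\dot R^2\le A(1-R^2)$, so $R\ge\cos\sqrt A\,t$ for $\sqrt A\,t\le\pi$. Apply the same argument to the probability measure $dw_2=\omega^2dw/A$, whose second moment is $B$, and integrate in time. For $\sqrt B\,t\le2\pi$ this yields

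$$
1-R(t)\ge2A\left[\int\frac{\sin(\omega t/2)}{\omega}\,dw_2\right]^2\ge\frac AB\left(1-\cos\sqrt B\,t\right).
$$

For $v<1$ we therefore have

$$
\frac{\omega_{3,1}}{1+(2/\pi)\arcsin v}\le\Omega_c\le\omega_{1,-1}. \tag{12}
$$

*Equation of state.—* Equations (9), (11) and (12) need only equilibrium input. Consider first a balanced gas at $T=0$ with $L=\ln(k_Fa)\gg1$. Perturbation theory in the renormalized coupling $-2\pi/L$ [16] gives

$$
E=E_0-\frac{2\pi}L\int n_\uparrow n_\downarrow\,d^2r+\dots=E_0\left[1-\frac1{2L}+O(L^{-2})\right],
$$

with $E_0$ the ideal-gas energy. The second equality holds in the LDA. It also holds for every closed shell at fixed $N$, because there $2\pi\int n_\uparrow^2\,d^2r$ equals the kinetic energy $E_0/2$ exactly [17].

Differentiating the series gives $K/V=L^{-2}+O(L^{-3})$ and $v=1/(4L^3)+O(L^{-4})$. Equation (10) then yields

$$
\frac{\Omega_j}{2\omega_0}=1+\frac1{8L^2}+O\!\left(\frac j{L^3}\right). \tag{13}
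$$

The leading shift coincides with the hydrodynamic prediction [3]. Here it follows from the Schrödinger equation for all $j\ll L$. This includes small closed-shell systems, where hydrodynamics does not apply.

At high temperature the interaction changes the free energy by $-NTz_0\nu_0/2$ to lowest order in the central fugacity $z_0$. Here

$$
\nu_\ell=\int_0^\infty\frac{s^\ell(E_b/T)^s}{\Gamma(1+s)}\,ds,
$$

and $\nu_0$ is the interaction part of the second virial coefficient [7]. To leading order $V=NT$, $K=NTz_0\nu_1$ and $K'=-2NTz_0\nu_2$. To first order in $z_0$, Eq. (1) becomes

$$
\frac{z_0}8\left(\nu_1-\frac43\nu_2\right)\le\frac{\Omega_1}{2\omega_0}-1\le\frac{z_0\nu_1}8 . \tag{14}
$$

For $T\gg E_b$ both sides approach $z_0/[8\ln^2(T/E_b)]$, in the collisionless and hydrodynamic regimes alike.

In the crossover at $T=0$ we evaluate Eq. (6) in the LDA. Let $n$, $\mu$ and $P$ be the central density, chemical potential and pressure, and put $W=\int^\mu P\,d\mu$. Then $N=2\pi P/\omega_0^2$ and $V=2\pi W/\omega_0^2$, and the grand potential is $-V$. Dimensional analysis gives $K/V=6-2\mu P/W$. Differentiating $\langle\hat O\rangle$ with respect to $x$ at fixed $N$ gives $2\omega_0^2/A=2-P^2/(nW)$.

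Write the bulk energy density as $\varepsilon=\pi n^2\eta(y)/2$, with $y=\ln(k_Fa)$ and $k_F^2=2\pi n$. Then $P=\pi n^2p/2$, where $p=\eta+\eta_y/2$. An integration by parts gives $W=(P^2/n)(1/2+I)$, with

$$
I=\int_0^\infty e^{-6s}\,\frac{p(y-s)^2}{p(y)^2}\,ds .
$$

Hence

$$
\frac A{4\omega_0^2}=\frac{1+2I}{8I},\qquad \frac B{4\omega_0^2}=\frac52-\frac{2-\eta_y/2p}{1+2I}. \tag{15}
$$

We insert the polynomial branch of the Monte Carlo fit of Shi, Chiesa and Zhang [18]. For the values below, its range covers all but $10^{-3}$ of the weight in $I$. The function $p$ is then a polynomial and $I$ is a finite sum. The entries were evaluated by hand, are rounded, and do not include the uncertainty of the fit.

| $\ln(k_Fa)$ | $p$ | $\eta_y$ | $6I$ | $A/4\omega_0^2$ | $B/4\omega_0^2$ | $\Omega_1/2\omega_0-1$ | $\Omega_c/2\omega_0-1$ |
|---|---|---|---|---|---|---|---|
| 1.5 | 0.5503 | 0.4418 | 0.8968 | 1.086 | 1.269 | 1.0–12.7% | 1.7–4.2% |
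| 2 | 0.6243 | 0.2539 | 0.9278 | 1.058 | 1.128 | 1.7–6.2% | 1.9–2.9% |
| 3 | 0.7207 | 0.1105 | 0.9641 | 1.028 | 1.044 | 1.1–2.2% | 1.2–1.4% |
| 4 | 0.7804 | 0.0634 | 0.9780 | 1.017 | 1.022 | 0.75–1.11% | 0.77–0.84% |

Every lower end is positive, so these data exclude an unshifted oscillation. The upper end of the last column is the best bound of Ref. [5]. It now has a lower partner within one percentage point for the entries with $\ln(k_Fa)\ge2$.

*Strong coupling.—* Toward the molecular side $B$ is dominated by dimer breakup, and the bounds above become uninformative. They can be restored for $T=0$ and $N\to\infty$ at fixed $k_Fa$ under two assumptions.

The local contact energy density is $\partial\varepsilon/\partial\ln a=2(P-\varepsilon)$. Its density derivative is $2(c^2-\mu)$, where $c^2=\partial P/\partial n$. Evaluate this on the equilibrium profile, and split

$$
\hat K=\hat F+\hat K_r,\qquad \hat F=\sum_i2(c^2-\mu)(\hat{\mathbf r}_i).
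$$

We assume the following.

1. The LDA gives $V$, $K$ and the static susceptibilities of one-body operators to leading order.
2. The part of $(\tilde K_r,\tilde K_r)$ carried by frequencies below any fixed multiple of $\omega_0$ is $o(V)$.

The spectrum of $\hat K_r$ describes the bulk viscosity [6,19]. The second assumption is the trapped form of the statement that this viscosity has no delta peak at zero frequency. We have not proved either assumption.

Let $\Gamma=nc^2/P$ be the adiabatic index. Let $g$ and $h$ be the averages of $\Gamma$ and $1/\Gamma$ over the cloud with weight $P\,d^2r$. Integration by parts gives $h=2-P^2/(nW)$ in terms of the central values, so $A=2\omega_0^2/h$.

In the LDA the Kubo product of two one-body functions is their unnormalized covariance with weight $(\partial n/\partial\mu)\,d^2r$. Put $U=\omega_0^2r^2/2$, and use $d^2r=(2\pi/\omega_0^2)\,d\mu$ and $c^2\,\partial n/\partial\mu=n$. We find

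$$
(\tilde U,\tilde U)=Vh,\qquad(\tilde U,\tilde c^2)=V(h-1),\qquad(\tilde c^2,\tilde c^2)=V(g+h-2).
$$

Up to a constant, $(4\omega_0^2-A)\hat O-2\hat F$ is the one-body operator $4[(1-1/h)U-c^2]$. Its squared norm is $16V(g-1/h)$, while $A^2M_0=16V/h$. Equation (5), the triangle inequality and the second assumption then give, for every fixed $\Lambda/\omega_0$,

$$
\limsup_{N\to\infty}\int_0^\Lambda(\omega^2/A-1)^2\,dw\le gh-1 . \tag{16}
$$

In units of $\omega_0$, the fourth moments of $w$ stay bounded as $N\to\infty$. Every sequence of these measures therefore has a weakly convergent subsequence. Along it the second moment converges, and $R$ and $J$ converge uniformly on bounded time intervals. By Eq. (16) the limit has $v\le gh-1$.

The proofs of Eqs. (9) and (12) remain valid when $B$ is replaced by an upper bound. Both results thus hold as $N\to\infty$ with

$$
A=2\omega_0^2/h,\qquad B\to2\omega_0^2g,\qquad v\to gh-1\le\frac{(\Gamma_{\max}-\Gamma_{\min})^2}{4\Gamma_{\max}\Gamma_{\min}}, \tag{17}
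$$

where the last step is the Kantorovich inequality. For example, if $2\le\Gamma\le2.5$ throughout the cloud, then $v\le1/80$. In that case $\Omega_c$ is within $0.2\%$ of $\omega_{1,-1}$, and $\Omega_1$ is within $0.7\%$.

This is consistent with the close numerical agreement between hydrodynamics and $\omega_{1,-1}$ found in Ref. [10]. The quantity $2\omega_0^2g$ is the squared frequency given by the hydrodynamic scaling ansatz of Ref. [5]. Since $gh\ge1$, that frequency is never below $\omega_{1,-1}$, contrary to the ordering stated there.

Our bounds concern the turning and crossing times of a strictly 2D zero-range gas in linear response. They do not locate an individual pole, and near the maximum of the anomaly a positive lower bound still rests on the two assumptions above. Equations (9), (11) and (12) themselves need no such assumption. They can be tested by measuring the cloud size, the contact and its isentropic slope in equilibrium, and comparing with the first few turning times. A violation would signal physics outside this model, such as the effective range induced by the axial confinement [9].

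---

**References**

[1] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[2] M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. **105**, 095302 (2010).

[3] J. Hofmann, Phys. Rev. Lett. **108**, 185303 (2012).

[4] M. Holten *et al.*, Phys. Rev. Lett. **121**, 120401 (2018); T. Peppler *et al.*, *ibid.* **121**, 120402 (2018).

[5] C. Gao and Z. Yu, arXiv:1208.5640.

[6] E. Taylor and M. Randeria, Phys. Rev. Lett. **109**, 135301 (2012).

[7] C. Chafin and T. Schäfer, Phys. Rev. A **88**, 043636 (2013).

[8] B. C. Mulkerin, X.-J. Liu, and H. Hu, Phys. Rev. A **97**, 053612 (2018).

[9] H. Hu, B. C. Mulkerin, U. Toniolo, L. He, and X.-J. Liu, Phys. Rev. Lett. **122**, 070401 (2019).

[10] X. Y. Yin, H. Hu, and X.-J. Liu, arXiv:1907.10195.

[11] V. Bekassy and J. Hofmann, Phys. Rev. Lett. **128**, 193401 (2022); M. Tierz, arXiv:2510.20719.

[12] O. Platz and R. G. Gordon, Phys. Rev. Lett. **30**, 264 (1973).

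[13] S. Luo and Z. Zhang, C. R. Acad. Sci. Paris, Ser. I **338**, 203 (2004); M. Andrews, Phys. Rev. A **75**, 062112 (2007).

[14] G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré A **60**, 253 (1994); M. Griesemer and M. Hofacker, arXiv:2103.06834. For the contact see F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[15] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[16] J. R. Engelbrecht, M. Randeria, and L. Zhang, Phys. Rev. B **45**, 10135 (1992); S. R. Beane, G. Bertaina, R. C. Farrell, and W. R. Marshall, arXiv:2212.05177.

[17] M. Brack and B. P. van Zyl, Phys. Rev. Lett. **86**, 1574 (2001).

[18] H. Shi, S. Chiesa, and S. Zhang, Phys. Rev. A **92**, 033603 (2015).

[19] T. Enss, arXiv:1904.12772; K. Fujii and Y. Nishida, arXiv:2004.12154.
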